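# A short proof that finite-state dimension can be prescribed in every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandakumar and Pulari proved that the finite-state dimensions of a real number in the integer bases can be any rationals in $(0,1]$, provided that multiplicatively dependent bases receive the same value. We give a short, self-contained proof. It uses neither Schmidt's lemmas on digits nor any discrepancy estimate. The same argument allows arbitrary real dimensions in $[0,1]$, and the number it produces is computable from the prescribed values.

## 1. Introduction

A *base* is an integer $r\ge2$. For positive integers $r,s$, write $r\sim s$ if $r^i=s^j$ for some positive integers $i,j$. In particular, $1$ is equivalent to no base.

Fix $\xi\in[0,1)$ and a base $r$. The first $n$ overlapping blocks of length $l$ in the base-$r$ expansion of $\xi$ have the distribution
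$$
P_{l,n}(a)=\frac1n\,\#\Big\{0\le j<n:\ \{r^j\xi\}\in\Big[\frac a{r^l},\frac{a+1}{r^l}\Big)\Big\},\qquad 0\le a<r^l,
$$
where $\{\cdot\}$ denotes the fractional part. With $H$ the Shannon entropy, the *finite-state dimension* [4, 6] of $\xi$ in base $r$ is
$$
\dim^r_{FS}(\xi)=\inf_{l\ge1}\ \liminf_{n\to\infty}\ \frac{H(P_{l,n})}{l\log r}.
$$
This is the definition used in [11].

**Theorem.** *Let $(q_r)_{r\ge2}$ be real numbers in $[0,1]$ such that $q_r=q_s$ whenever $r\sim s$. Then there is $\xi\in(0,1)$ with $\dim^r_{FS}(\xi)=q_r$ for every base $r$. Such a $\xi$ can be computed to any precision from an oracle for rational approximations to the $q_r$.*

### Previous work

Cassels [5] and Schmidt [12] showed that normality depends on the base. Schmidt [13] then constructed numbers normal to exactly the bases in a prescribed union of equivalence classes.

Lutz and Mayordomo [9] asked whether a number can have the same finite-state dimension, strictly between $0$ and $1$, in every base. Nandakumar and Pulari [11, Theorem 1.1] answered this by proving the theorem above for rational $q_r\in(0,1]$, with an explicit construction. To my knowledge, theirs is the only previous proof.

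Recently Becher, Bugeaud and Lew Deveali [1], extending [2], found numbers whose expansion has zero topological entropy in one base and which are normal to all inequivalent bases. This is a much stronger form of the special case in which $q_r=0$ on one class and $q_r=1$ on the others.

### What is new

The main contribution is the simpler proof. The extension from rationals in $(0,1]$ to all reals in $[0,1]$ needs no extra work.

In [11], the dimension $e/d$ in base $b$ is produced by using $b^e$ of the digits of base $b^d$. Those digits must themselves be well distributed, and the entropies must be followed through every change of alphabet or base.

Here we cut the expansion into windows and give each window an *owner* $b$. During that window, the orbit of $\xi$ under multiplication by $b$ stays mostly near $0$ modulo $1$, while the orbits for inequivalent bases are nearly equidistributed. The dimension in base $b$ is then one minus the upper density of the positions owned by its class. The numbers $q_r$ enter only in the final choice of owners.

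| In [11] | Here |
|---|---|
| A power-saving bound for trigonometric products, resting on a digit-counting lemma quoted from [13] | A qualitative bound, proved directly (Lemma 1) |
| The Gál–Gál and Philipp discrepancy theorem, and a lemma on concatenating low-discrepancy blocks | Not needed: every candidate block works in the owner's base |
| "Good sequences", which control how constants depend on the bases | Not needed: the sequence of owners is arbitrary |
| Two kinds of substage and six families of entropy requirements | One formula for the dimension (Lemma 4) |

Several ideas are borrowed. Digits restricted to $\{0,1\}$, cosine products, and the minimization of exponential sums window by window come from Cassels and Schmidt [5, 12, 13]; see also Becher and Slaman [3]. Averaging a Fourier transform along the rotation by $\log r/\log b$ is the idea behind Hochman's proof of Host's theorem [7], which builds on [8]. Lowering dimension by padding with zeros goes back to [6]. Finite-state dimension is related to limits of empirical measures in [10]. No result from these papers is assumed below.

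### Notation and standard facts

Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. Let $[r\sim b]$ be $1$ if $r\sim b$ and $0$ otherwise. Besides elementary probability, we use three textbook facts.

**(A)** If $\alpha$ is irrational and $f$ is Riemann integrable on $[0,1]$, then $\frac1N\sum_{j=0}^{N-1}f(\{s+j\alpha\})\to\int_0^1f$ uniformly in $s\in\mathbb R$. This is Weyl's theorem. For $f(x)=e(hx)$ the uniformity follows by summing a geometric series, and the general case follows by squeezing $f$ between trigonometric polynomials.

**(B)** If the Fourier coefficients of probability measures $\nu_n$ on $\mathbb R/\mathbb Z$ converge to those of $\nu$, then $\nu_n\to\nu$ weakly. Consequently, for any arc $I$, all limit points of $\nu_n(I)$ lie between $\nu(\operatorname{int}I)$ and $\nu(\overline I)$.

**(C)** For probability vectors $U,Q$ and $\theta\in[0,1]$,
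$$
0\le H\big((1-\theta)U+\theta Q\big)-(1-\theta)H(U)-\theta H(Q)\le\log2 .
$$

## 2. A cosine product

**Lemma 1.** *Let $B\not\sim r$ be bases, and put $\varphi(t)=\prod_{k\ge1}|\cos(\pi t/B^k)|$. Then*
$$
\sum_{j=0}^{N-1}\varphi(tr^j)=o(N)\qquad\text{as }N\to\infty,\text{ uniformly in }t\ge1/B .
$$

*Proof.* For $J\ge1$ and $s\in[0,1]$, let $f_J(s)=\prod_{i=0}^{J-1}|\cos(\pi B^{i+s})|$. If $y\ge B^J$, then the $J$ factors of $f_J(\{\log_By\})$ occur among the factors of $\varphi(y)$. Hence
$$
\varphi(tr^j)\le f_J\big(\{\log_Bt+j\log_Br\}\big)\qquad\text{whenever }t\ge 1/B\text{ and }r^j\ge B^{J+1}.
$$
Since $\log_Br$ is irrational, (A) gives
$$
\limsup_{N\to\infty}\ \sup_{t\ge1/B}\ \frac1N\sum_{j=0}^{N-1}\varphi(tr^j)\le\int_0^1f_J .
$$

It remains to show that this integral tends to $0$ as $J\to\infty$. For all but countably many $s$, the number $B^s$ is irrational. For such $s$, the distance $\|B^{i+s}\|$ is never $0$, and whenever it is below $1/(2B)$ it is multiplied by $B$ on passing from $i$ to $i+1$. So it is at least $1/(2B)$ for infinitely many $i$, and $f_J(s)\to0$. Bounded convergence finishes the proof. $\square$

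## 3. The construction

For $m\ge0$, the $m$-th *window* in base $r$ is the set of powers
$$
W_m(r)=\{r^j:\ j\ge0,\ \ 2^{m^2}\le r^j<2^{(m+1)^2}\}.
$$
It has $(2m+1)/\log_2r+O(1)$ elements, and never more than $2m+1$. For integers $b,h\ge1$, define
$$
\Delta_m(x;b,r,h)=\sum_{u\in W_m(r)}\big(e(hux)-[r\sim b]\big).
$$
This is the error in window $m$ when its owner is $b$. We want the average of $e(hux)$ to be near $1$ if $r\sim b$, and near $0$ otherwise. The value $b=1$ stands for a window owned by no base.

We first show that one window can be handled by a small perturbation of any real number.

**Lemma 2.** *Fix an integer $K\ge2$. For all sufficiently large $m$ the following holds. For every integer $b\ge1$ and every real $z$, there is $x$ with $|x-z|\le2^{-m^2}$ and*
$$
|\Delta_m(x;b,r,h)|\le m/K\qquad(2\le r\le K,\ \ 1\le h\le K).\tag{1}
$$

*Proof.* The conclusion involves $b$ only through the set of bases $r\le K$ with $r\sim b$. There are finitely many such sets, so it suffices to treat one fixed $b$. We may assume that $b$ is a base that is not a perfect power: replace $b\ge2$ by the least base equivalent to it, and replace $b=1$ by a prime greater than $K$. The bases equivalent to $b$ are then its powers.

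Put $L=20K^2$ and $B=b^L$, and define $n$ by $B^{n-1}<2^{m^2}\le B^n$. Let $\varepsilon_1,\varepsilon_2,\dots$ be independent and uniform on $\{0,1\}$, and set
$$
x=B^{-n}\Big(\lfloor B^nz\rfloor+\sum_{k\ge1}\varepsilon_kB^{-k}\Big).
$$
Then $|x-z|\le B^{-n}\le2^{-m^2}$. All estimates below are uniform in $z$.

*Case $r\sim b$.* For $k\ge n$ we have $\|B^kx\|\le1/(B-1)$. So the group of $L$ powers $u=B^k,\,bB^k,\dots,\,b^{L-1}B^k$ satisfies
$$
\sum_u\|ux\|\le\frac{1+b+\dots+b^{L-1}}{B-1}\le1 .
$$
The window $W_m(b)$ consists of at most $2m+1$ consecutive powers of $b$, all greater than $B^{n-1}$. It is therefore made up of at most $(2m+1)/L$ such groups and at most $2L$ other elements. Since $W_m(r)\subseteq W_m(b)$ and $|e(hux)-1|\le2\pi h\|ux\|$, we get
$$
|\Delta_m(x;b,r,h)|\le2\pi K\Big(\frac{2m+1}L+2L\Big).
$$
For large $m$ this is at most $m/K$, whatever the values of the $\varepsilon_k$.

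*Case $r\not\sim b$.* By independence, $|\mathbb E\,e(tx)|=\varphi(t/B^n)$, with $\varphi$ as in Lemma 1. Write $W_m(r)=\{w,wr,\dots,wr^{N-1}\}$. Expanding the square and grouping the off-diagonal terms by the difference $d$ of their exponents gives
$$
\mathbb E\,|\Delta_m(x;b,r,h)|^2\le N+2\sum_{d=1}^{N-1}\sum_{j=0}^{N-1}\varphi(t_dr^j),\qquad t_d=\frac{h(r^d-1)w}{B^n}\ge\frac1B .
$$
By Lemma 1 the right side is $o(N^2)$, hence $o(m^2)$. By Markov's inequality, the bound in (1) for this pair $(r,h)$ fails with probability $o(1)$ as $m\to\infty$.

There are fewer than $K^2$ pairs $(r,h)$. So for large $m$, some $x$ satisfies (1) for all of them. $\square$

Later perturbations hardly affect earlier windows, so the lemma can be iterated.

**Lemma 3.** *For every sequence $(c_m)_{m\ge0}$ of positive integers there is $\xi\in(0,1)$, computable from $(c_m)$, such that for each base $r$ and each integer $h\ge1$,*
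$$
\Delta_m(\xi;c_m,r,h)=o(m)\qquad\text{as }m\to\infty.\tag{2}
$$

*Proof.* The elements of $W_m(r)$ sum to less than $2\cdot2^{(m+1)^2}$. So $\Delta_m(x;c_m,r,h)$ is Lipschitz in $x$ with constant $4\pi h\,2^{(m+1)^2}$. Put
$$
F_m(x)=\sum_{r\ge2}\sum_{h\ge1}2^{-r-h}\,|\Delta_m(x;c_m,r,h)| .
$$
Start with $x_2=1/2$. Given $x_m$, let $x_{m+1}$ be a rational point of the interval $|x-x_m|\le2^{-m^2}$ at which $F_m$ is within $1$ of its minimum on that interval. A finite grid search finds such a point, because $F_m$ can be evaluated to any precision and has Lipschitz constant at most $4\pi\,2^{(m+1)^2}$.

Fix $K\ge 2$. Apply Lemma 2 with $z=x_m$ and $b=c_m$ to the terms with $r,h\le K$. The other terms have total weight at most $2^{1-K}$ and satisfy $|\Delta_m|\le6m$. Thus, for large $m$,
$$
F_m(x_{m+1})\le m/K+12\cdot2^{-K}m+1 .
$$
As $K$ is arbitrary, $F_m(x_{m+1})=o(m)$.

The $x_m$ converge to some $\xi\in(0,1)$ with $|\xi-x_{m+1}|\le2\cdot2^{-(m+1)^2}$. Hence $\xi$ is computable from $(c_m)$, and the Lipschitz bound gives
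$$
|\Delta_m(\xi;c_m,r,h)|\le2^{r+h}F_m(x_{m+1})+8\pi h=o(m).\qquad\square
$$

## 4. The dimension

Give window $m$ the weight $2m+1$. Among the first $M\ge1$ windows, the share owned by the class of $r$ is
$$
\theta_M(r)=\frac1{M^2}\sum_{m=0}^{M-1}(2m+1)\,[r\sim c_m]\ \in[0,1].
$$

**Lemma 4.** *If $\xi$ is as in Lemma 3, then for every base $r$,*
$$
\dim^r_{FS}(\xi)=1-\limsup_{M\to\infty}\theta_M(r).
$$

*Proof.* Fix $r$ and write $\theta_M=\theta_M(r)$. Define $M=M(n)$ by $r^n\in W_M(r)$. Then $n=M^2/\log_2r+O(M)$, and $M(n)$ takes every sufficiently large integer value. The powers $r^j$ with $0\le j<n$ fill the windows $0,\dots,M-1$, with $O(M)$ powers left over. Summing (2) over these windows gives
$$
\frac1n\sum_{j=0}^{n-1}e(hr^j\xi)=\theta_{M(n)}+o(1)\tag{3}
$$
for each $h\ge1$, and by conjugation for each integer $h\ne0$.

Fix $l$, and take any subsequence of $n$ along which both $\theta_{M(n)}$ and $P_{l,n}$ converge, say to $\theta$ and $P$. By (3) and (B), along this subsequence the measures $\frac1n\sum_{j<n}\delta_{r^j\xi}$ on $\mathbb R/\mathbb Z$ converge weakly to
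$$
\nu=(1-\theta)\,\mathrm{Leb}+\theta\,\delta_0 .
$$
The interior of each arc $[a/r^l,(a+1)/r^l)$ has $\nu$-measure $(1-\theta)r^{-l}$. So does its closure, unless $a=0$ or $a=r^l-1$. By (B), it follows that $P=(1-\theta)U+\theta Q$, where $U$ is uniform and $Q$ is a probability vector supported on those two values of $a$. Since $H(U)=l\log r$ and $0\le H(Q)\le\log2$, (C) gives
$$
1-\theta\le\frac{H(P)}{l\log r}\le1-\theta+\frac2l .
$$

By compactness and the continuity of $H$, all limit points of the full sequence $H(P_{l,n})/(l\log r)-(1-\theta_{M(n)})$ therefore lie in $[0,2/l]$. Hence
$$
1-\limsup_M\theta_M\ \le\ \liminf_n\frac{H(P_{l,n})}{l\log r}\ \le\ 1-\limsup_M\theta_M+\frac2l .
$$
Take the infimum over $l$. $\square$

## 5. Proof of the theorem

By Lemmas 3 and 4, it suffices to choose owners $(c_m)$ with $\limsup_M\theta_M(r)=1-q_r$ for every base $r$.

Let $b_1,b_2,\dots$ be a computable list in which every base occurs infinitely often. Choose rationals $p_k$ with
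$$
1-q_{b_k}-1/k<p_k<1-q_{b_k}.
$$
Build the sequence $(c_m)$ in rounds $k=1,2,\dots$, writing $M$ for its current length.

> **Round $k$.** Append a $1$. Then keep appending $b_k$ as long as $\theta_M(b_k)<p_k$.

Each round ends, because $p_k<1$ and appending $b_k$ forever would drive $\theta_M(b_k)$ to $1$. At the end of round $k$ we have $M\ge k$ and $\theta_M(b_k)\ge p_k$. Hence $\limsup_M\theta_M(r)\ge1-q_r$ for every base $r$.

Conversely, a term $c_m\sim r$ is appended only when $\theta_m(r)=\theta_m(c_m)<1-q_{c_m}=1-q_r$. Given $M$, let $m$ be the last index below $M$ with $c_m\sim r$; if there is none, then $\theta_M(r)=0$. We have
$$
M^2\theta_M(r)=m^2\theta_m(r)+2m+1\le(1-q_r)M^2+2M .
$$
Thus $\limsup_M\theta_M(r)\le1-q_r$.

Finally, the $p_k$ can be computed from approximations to the $q_r$. So can $(c_m)$ and, by Lemma 3, so can $\xi$. $\blacksquare$

## 6. Remarks

1. Taking $q_r=q$ for all $r$ answers the question of Lutz and Mayordomo for every real $q\in(0,1)$.

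2. By (3) and Weyl's criterion, $\xi$ is normal to base $r$ exactly when $q_r=1$. So the argument also reproves the existence of numbers normal to exactly the bases in a prescribed union of classes [13].

3. Replacing $\liminf$ by $\limsup$ in the definition gives the finite-state *strong* dimension. The proof of Lemma 4 shows that it equals $1-\liminf_M\theta_M(r)$. For example, the owners $2,3,2,3,\dots$ give a number whose dimension and strong dimension are both $1/2$ in bases $2$ and $3$. The question in [11], whether the strong dimension can take one value in $(0,1)$ in all bases, is not settled by this construction, since the shares of distinct classes sum to at most $1$.
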